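\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\cg}{cg}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\uncut}{uncut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\title{The Treewidth of a Knot Is Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many knot invariants that are hard to compute become tractable on diagrams of small treewidth, so one would like to find the best diagram of a given knot. The treewidth of a knot is the least treewidth of its diagrams. We prove that it is NP-hard to compute, and even to approximate within some constant factor larger than one. The same holds for the spherewidth of Lunel and de Mesmay. It also holds for the branchwidth and the carving-width of a knot, although the ratcatcher algorithm computes both in polynomial time on any single diagram. The proof rests on a lower bound coming from Fox $3$-colourings and their lifts to the symmetric group $S_4$. This bound applies to all the diagrams of a knot and is asymptotically exact for the knots that we construct. It allows us to encode a non-planar cut problem in the three disks of a double bubble.
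\end{abstract}

\section{Introduction}

A \textbf{knot} is a piecewise-linear simple closed curve in $\R^3$ or $\Sp^3$, considered up to ambient isotopy. An algorithm usually receives it as a \textbf{diagram}, that is, a generic projection to the plane with over and under information at the crossings. A diagram is a planar graph, and the cost of a computation often depends less on its size than on its \textbf{treewidth}. For instance, the Jones and Kauffman polynomials~\cite{MM}, the HOMFLY-PT polynomial~\cite{Burton} and quantum invariants~\cite{Maria} can be computed in polynomial time on diagrams of bounded treewidth. The dependence of these algorithms on the width is at least exponential, so that even a constant factor in the width matters.

For a fixed diagram, optimizing the decomposition is easy. The ratcatcher algorithm of Seymour and Thomas~\cite{ST} computes in polynomial time its \textbf{branchwidth} and its \textbf{carving-width}, two parameters within a constant factor of its treewidth. But a knot has infinitely many diagrams. The quantities of interest are the minima $\tw(K)$, $\bw(K)$ and $\cw(K)$ of the three parameters over all the diagrams of the knot $K$. De Mesmay, Purcell, Schleimer and Sedgwick~\cite{MPSS} showed that they are unbounded, answering a question of Burton and of Makowsky and Mari\~no. Lunel and de Mesmay~\cite{LM} then carried the structure theory behind the ratcatcher to three dimensions. They defined the \textbf{spherewidth} $\sw(K)$ by sweeping $\Sp^3$ with spheres in a tree-like fashion, and proved that it equals the largest order of an obstruction called a \textbf{bubble tangle}. With such an exact duality at hand, it is natural to ask whether there is a ratcatcher for knots: can one compute these invariants efficiently, and find an optimal diagram?

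\subparagraph*{Our results.} We show that the answer is negative unless $\mathbf P=\mathbf{NP}$, even if a small relative error is allowed.

\begin{theorem}\label{T:main}
There is a constant $\varepsilon>0$ such that the following holds for each invariant $w\in\{\tw,\bw,\cw,\sw\}$. Given a diagram of a knot $K$ and an integer $k$, it is \textbf{NP}-hard to distinguish between $w(K)\leq k$ and $w(K)\geq(1+\varepsilon)k$.
\end{theorem}

To our knowledge, not even the exact computation of any of these four invariants was known to be hard. Theorem~\ref{T:main} limits both sides of the duality.

\begin{corollary}\label{C:main}
Unless $\mathbf P=\mathbf{NP}$, no polynomial-time algorithm turns every knot diagram into an equivalent one whose branchwidth, or carving-width, is within a factor $1+\varepsilon/2$ of the optimum. Unless $\mathbf{NP}=\mathbf{coNP}$, the existence of a bubble tangle of a given order has no certificates that can be checked in time polynomial in the size of the diagram.
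\end{corollary}

The main step is to construct knots whose four widths we can determine almost exactly. A \textbf{three-page graph} is a graph drawn on three half-planes with a common boundary line, so that each edge crosses this line once (see Section~\ref{S:book} for the precise definition). We write $\uncut(G)$ for the least number of edges whose removal makes a graph $G$ bipartite.

\begin{theorem}\label{T:transfer}
Given a three-page graph $G$ with $e$ edges and an integer $M\geq 1000e$, one can compute in polynomial time in $M$ and the size of $G$ a diagram of a knot $K$ such that each of the numbers
\[
\frac{\tw(K)}{M},\qquad \frac{3\bw(K)}{2M},\qquad \frac{3\cw(K)}{4M},\qquad \frac{3\sw(K)}{4M}
\]
differs from $608e+\uncut(G)$ by at most $13$.
\end{theorem}

The \textbf{NP}-hardness of exact computation follows from this theorem by an elementary reduction (Corollary~\ref{C:exact}). Probabilistically checkable proofs are only needed for the constant $\varepsilon$.

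\subparagraph*{Related work and proof techniques.} The treewidth of graphs is \textbf{NP}-hard to compute~\cite{ACP}. Bonnet showed that it is \textbf{NP}-hard to approximate, first within some constant~\cite{Bonnet1} and recently within every constant~\cite{Bonnet2}. Husz\'ar and Spreer~\cite{HS} transferred inapproximability from graphs to closed $3$-manifolds by gluing pieces along the edges of a graph. Their construction is free to choose the ambient manifold, while a knot has to lie in $\Sp^3$. This is a real obstacle. In a spatial embedding of a graph, cycles on the two sides of a cut are in general linked~\cite{CG}, and then no sphere realizes the cut. Moreover, the embedding must be chosen without knowing which cut is optimal. Planar graphs avoid the obstacle, but for them the ratcatcher applies.

We get around it at a branch point of the sweep, where three disks meet along a circle. These three disks are the pages of a book, on which non-planar graphs can be drawn. We place one terminal in each of the three complementary balls. The vertices drawn on a page can be pushed independently to either side of it, so that exponentially many cuts separating the terminals are realized in one and the same embedding. Finding the best one is a case of the three-terminal cut problem, whose hardness for abstract graphs is due to Dahlhaus, Johnson, Papadimitriou, Seymour and Yannakakis~\cite{DJPSY}.

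We then need to know that no other diagram does better. The lower bounds of~\cite{MPSS,LM} go through essential surfaces and bridge spheres, or through representativity, and they are not designed to give the exact leading constant that we need. Ours is algebraic. Only few parameters of a Fox colouring can be shared across a small cut of a diagram, by a classical half-dimension property of tangles (see Przytycki~\cite{Przytycki}). We combine this with the observation that the logarithm of the number of lifts of a colouring to $S_4$ is almost additive across a cut. By Fourier analysis, this forces prescribed linear forms to be computed on one side of the cut. We prescribe these forms with satellite operations, an idea borrowed from the study of Casson--Gordon invariants~\cite{Litherland}. This is also what allows us to work with knots, whereas hardness proofs in $\Sp^3$ often rely on links with many components~\cite{Lackenby,MSS}.

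Finally, a constant gap requires hard instances of maximum cut which fit in three pages at a constant cost per edge. We have no published reference for this, so we include a proof. It uses standard tools for probabilistically checkable proofs and the monotone expanders of Bourgain and Yehudayoff~\cite{BY}, which Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW} used to draw expanders on three pages.

\subparagraph*{Organization of this paper.} Section~\ref{S:prelim} defines and compares the widths. Section~\ref{S:colour} develops the obstruction from colourings, and Section~\ref{S:knot} constructs the knots and proves the lower bound. We prove Theorem~\ref{T:transfer} in Section~\ref{S:book} and Theorem~\ref{T:main} in Section~\ref{S:gap}.

\section{Preliminaries}\label{S:prelim}

We work in the piecewise-linear category and identify $\Sp^3$ with $\R^3\cup\{\infty\}$. Graphs may have loops and multiple edges unless stated otherwise.

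\subparagraph*{Widths of diagrams.} We view a diagram $D$ as a $4$-regular plane graph whose vertices are the crossings, and we refer to~\cite{GM10} for tree decompositions. A \textbf{branch decomposition} is a trivalent tree whose leaves are the edges of $D$. Each edge of the tree splits the edges of $D$ in two classes, and its cost is the number of crossings incident to both. A \textbf{carving} is a trivalent tree whose leaves are the crossings of $D$. Each edge of this tree splits the crossings in two classes, and each inner node splits them in three. In both cases the cost is the number of \textbf{cut edges}, which are the edges of $D$ joining different classes.

Minimizing the largest cost of an edge of the tree defines $\bw(D)$ and $\cw(D)$ respectively. Minimizing the largest cost of an inner node of a carving defines the \textbf{congestion} $\cg(D)$. The cost of a node is half the total cost of its three edges, so
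\begin{equation}\label{E:cgcw}
\cg(D)\leq \tfrac32\cw(D).
\end{equation}
Comparisons between such parameters go back to Bienstock~\cite{Bienstock}. We need the following constants.

\begin{lem}\label{L:compare}
If $D$ has at least three crossings, then $\cg(D)\leq 2\tw(D)+4$ and $\cw(D)\leq\max(2\bw(D),4)$.
\end{lem}

\begin{proof}
Let $T$ be a tree of maximum degree three in which each edge of $D$ has been given its own leaf. For a crossing $c$, let $T_c$ be the subtree spanned by the leaves of the edges at $c$. Starting from an optimal tree decomposition and duplicating bags, we can arrange that each point of $T$ lies in at most $\tw(D)+1$ subtrees $T_c$. Starting from an optimal branch decomposition, each point interior to an edge lies in at most $\bw(D)$ of them.

Some edge of $T_c$ splits the four half-edges at $c$ into two pairs. Choose a point $p_c$ inside it, distinct for distinct crossings, and attach at $p_c$ a new leaf for $c$. Route each edge $cc'$ of $D$ from $p_c$ to its own leaf, and from there to $p_{c'}$. The four paths leaving $p_c$ stay in $T_c$, and every point other than $p_c$ lies on at most two of them. An edge of $D$ which is cut at a point of $T$ is routed through that point. After pruning the old leaves, we thus obtain a carving whose nodes cost at most $2(\tw(D)+1)+2$ in the first case, and whose edges cost at most $\max(2\bw(D),4)$ in the second case.
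\end{proof}

\subparagraph*{Sphere decompositions.} We follow~\cite{LM}. A \textbf{double bubble} is a union of three disks in $\Sp^3$ with the same boundary and disjoint interiors. A \textbf{sphere decomposition} of a knot $K$ is a map from $\Sp^3$ onto a trivalent tree with the following fibres. Over a leaf, the fibre is a point outside $K$. Over an inner node, it is a double bubble transverse to $K$. Over any other point, it is a sphere meeting $K$ in finitely many points. The \textbf{width} of the decomposition is the largest number of points of $K$ on one of these spheres, and $\sw(K)$ is the least possible width.

Diagrams of small width yield sphere decompositions of small width~\cite{MPSS,LM}. We need a precise statement in the other direction.

\begin{proposition}\label{P:realize}
Let $b\geq a\geq4$. If $K$ has a sphere decomposition of width at most $a$ in which every double bubble meets $K$ in at most $b$ points, then $K$ has a diagram $D$ with
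\[
\cw(D)\leq a,\qquad \bw(D)\leq a/2+6,\qquad \tw(D)\leq b/2+5.
\]
In particular, $\cw(K)\leq\max(\sw(K),4)$ for every knot.
\end{proposition}

\begin{proof}
As in~\cite[Section~3]{LM}, we may assume that each sphere has at most one tangency with $K$. This does not increase the width if simultaneous tangencies are separated by taking first those which remove intersections. Finitely many spheres then cut $\Sp^3$ into pieces of three kinds: empty balls, shells $\Sp^2\times[0,1]$ containing vertical arcs and at most one unknotted turn-back, and neighbourhoods of double bubbles containing one short arc per intersection point. Each piece is homeomorphic to a model with a crossing-free diagram, on a disk, an annulus or a pair of pants respectively. A pair of pants carries three bundles of parallel arcs. The gluing maps are homeomorphisms of spheres with marked points, so they are isotopic to products of half-twists. Inserting the corresponding braids in annuli between the models gives a diagram of $K$.

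We now arrange that most crossings can be used to cut two strands. A \textbf{layer} on a family of parallel strands is a set of crossings such that each strand goes through exactly one of them. Each of these is either a crossing of two neighbouring strands or a kink on a single strand. We put a layer with at most one kink on each bundle of each pair of pants, and compensate for it in an adjacent braid. We then write each braid generator as two layers with at most four kinks each. The first layer contains the generator, and the second one undoes the other two-strand crossings of the first. By adding pairs of cancelling layers, we ensure that there is at most one turn-back between consecutive layers. Here, the crossings on the two bundles reaching a boundary circle of a pair of pants count as one layer. Let $D$ be the resulting diagram.

The crossings can be separated one at a time by disjoint circles meeting $D$ in at most $a$ points, so $\cw(D)\leq a$.

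Consecutive layers $Z$ and $Z'$ have at most $a/2+2$ crossings each. Apart from the turn-back, the strands between them form a bipartite graph of maximum degree two on $Z\cup Z'$. We transform the bag $Z$ into the bag $Z'$ one component at a time. We treat first the components with more vertices in $Z$ than in $Z'$, and last those with fewer. Along a component, we add the vertices of $Z'$ in order, and drop a vertex of $Z$ once its neighbours are present. We keep the ends of the turn-back in all the bags. This is a path decomposition with bags of size at most $a/2+6$.

At each pair of pants, we join three such paths by a bag holding the crossings of its three bundles, of which there are at most $(b+3)/2$. This gives $\tw(D)\leq b/2+5$. Finally, attach each edge of $D$ as a leaf at a bag of one of the paths containing its ends. In the resulting branch decomposition, the crossings counted by any edge of the tree lie in a bag of a path. Hence $\bw(D)\leq a/2+6$.
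\end{proof}

\section{Colourings as an obstruction}\label{S:colour}

In this section, we show how the colourings of a knot constrain the cuts of all its diagrams.

\subparagraph*{Colourings and lifts.} A \textbf{colouring} of a diagram labels its edges by elements of $\F_3$. At each crossing, the two upper edges must have the same label $x$, and the labels $y,z$ of the lower edges must satisfy $y+z=2x$. Identify $x$ with the reflection $u\mapsto 2x-u$ of $\F_3$. By the Wirtinger presentation, colourings are then the homomorphisms from the knot group to $S_3$ which send meridians to transpositions. Equivalently, they are the $1$-cocycles of the knot group with values in $\F_3$, on which meridians act by $-1$. They thus form a vector space $\Col(K)$ which does not depend on the diagram.

A \textbf{lift} of a colouring $\chi$ is a homomorphism to $S_4$ which sends meridians to transpositions and projects to $\chi$ under $S_4\to S_3$. Let $S_4$ act on $\F_3\cup\{\infty\}$. The two transpositions over the colour $x$ are $(x\ \infty)$, which we encode by $1\in\F_2$, and the transposition disjoint from it, which we encode by $0$. Conjugating transpositions shows that a lift is a labelling of the edges by $\F_2$ subject to the following conditions at each crossing. The two upper edges have the same label $\alpha$, and the labels $\beta,\gamma$ of the lower edges satisfy
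\begin{equation}\label{E:lift}
\beta+\gamma=\begin{cases}0&\text{if $\chi$ takes a single value at the crossing,}\\ \alpha&\text{otherwise.}\end{cases}
\end{equation}
The lifts of $\chi$ therefore form an $\F_2$-vector space, whose dimension we denote by $N(\chi)$. Since $2^{N(\chi)}$ counts homomorphisms, the function $N$ on $\Col(K)$ does not depend on the diagram either.

\subparagraph*{Linear forms across a cut.} Fix a diagram $D$ of $K$. The label of an edge is a linear form on $\Col(K)$. For a set $X$ of crossings, let $A(X)\subseteq\Col(K)^*$ be the span of the forms of the edges incident to $X$. The first lemma says that the sides of a small cut have few forms in common.

\begin{lem}\label{L:interface}
Let $X_1,X_2,X_3$ be a partition of the crossings of $D$ with $w$ cut edges. There is a subspace $B\subseteq \Col(K)^*$ of dimension at most $w/2$ which contains $A(X_i)\cap A(X_j\cup X_k)$ whenever $\{i,j,k\}=\{1,2,3\}$.
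\end{lem}

\begin{proof}
Let $B_{ij}$ be the span of the forms of the edges between $X_i$ and $X_j$. Set $B_i=B_{ij}+B_{ik}$ and $B=B_{12}+B_{23}+B_{13}$. A colouring which vanishes on the edges leaving $X_i$ is the sum of two colourings, one vanishing on the edges incident to $X_i$ and the other on the edges incident to $X_j\cup X_k$. Every form in $A(X_i)\cap A(X_j\cup X_k)$ kills both summands. This intersection is therefore contained in $B_i\subseteq B$.

To bound the dimension, consider a simple closed curve meeting $D$ transversely in $2r>0$ points. It bounds a tangle. The double branched cover of this tangle is a compact orientable $3$-manifold $Y$ whose boundary has genus $r-1$. A colouring defines a class in $H^1(Y;\F_3)$, which restricts to zero on $\partial Y$ only if the $2r$ labels are equal. By Poincar\'e--Lefschetz duality, the image of $H^1(Y;\F_3)$ in $H^1(\partial Y;\F_3)$ has dimension $r-1$. The forms of the $2r$ points thus span a space of dimension at most $r$.

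The boundary of a regular neighbourhood of the subgraph induced by $X_i$ is a union of simple closed curves. Together, they meet each edge leaving $X_i$ once and meet no other edge. Hence $\dim B_i$ is at most half the number of these edges, and $\sum_i\dim B_i\leq w$. Finally, we have $\dim B_1+\dim B_2\geq\dim B+\dim B_{12}$ and $\dim B_{12}+\dim B_3\geq\dim B$. Adding these two inequalities gives $2\dim B\leq w$.
\end{proof}

The second lemma says that a form with a large effect on $N$ cannot be spread over several sides of a small cut.

\begin{lem}\label{L:local}
Let $\Lambda$ be a finite list of non-zero linear forms on $\Col(K)$, and let $F(\chi)$ be the number of its members which do not vanish at $\chi$. Suppose that $|N-2mF|\leq n_0$ on $\Col(K)$ for some numbers $m$ and $n_0$. If a partition $X_1,X_2,X_3$ of the crossings of $D$ has $w<2m/3-n_0$ cut edges, then every member of $\Lambda$ lies in $A(X_1)$, $A(X_2)$ or $A(X_3)$.
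\end{lem}

\begin{proof}
Let $N_i(\chi)$ be the dimension of the space of $\F_2$-labellings of the edges incident to $X_i$ which satisfy the conditions for a lift at the crossings of $X_i$. A lift consists of three such labellings subject to one equation per cut edge. Thus $0\leq N_1+N_2+N_3-N\leq w$, and
\begin{equation}\label{E:additive}
|2mF-N_1-N_2-N_3|\leq n_0+w.
\end{equation}

Set $\zeta=e^{2\pi\sqrt{-1}/3}$. For a function $g$ on $\Col(K)$ and a form $\ell$, let $\hat g(\ell)$ be the average of $g(\chi)\zeta^{-\ell(\chi)}$. Suppose that $\ell\in\Lambda$ lies in no $A(X_i)$. For each $i$, there is a colouring killed by $A(X_i)$ but not by $\ell$. By~\eqref{E:lift}, the function $N_i$ is invariant under translation by this colouring, so $\hat N_i(\ell)=0$.

On the other hand, $F=\sum_{\ell'\in\Lambda}(2-\zeta^{\ell'}-\zeta^{-\ell'})/3$, so $\hat F(\ell)\leq-1/3$. Now~\eqref{E:additive} gives $2m/3\leq n_0+w$, a contradiction.
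\end{proof}

\section{From three-terminal cuts to knots}\label{S:knot}

Let $H$ be a connected simple graph embedded in $\R^3$, with positive integer edge weights of total $W$ and three \textbf{terminals} $t_1,t_2,t_3$. A \textbf{three-terminal cut} is a map $c:V(H)\to\{1,2,3\}$ with $c(t_i)=i$. Its value is the total weight of the edges $uv$ with $c(u)\neq c(v)$, and $\kappa(H)$ denotes the least value. For each integer $M\geq55$, we construct a knot $K(H,M)$ in a thin neighbourhood of $H$, with the following property.

\begin{proposition}\label{P:lower}
Every diagram $D$ of $K(H,M)$ satisfies $\cg(D)\geq 2(M-1)\kappa(H)$.
\end{proposition}

\subparagraph*{The construction.} We start from a diagram of $H$ and proceed in four steps.

\begin{enumerate}
\item Replace each vertex $v$ by a small \textbf{box}, which all its edges enter from below. Replace each edge of weight $p$ by $pM$ parallel thin \textbf{bands}. The $d_v$ bands at $v$ run side by side up the box and end at its top. The bands are disjoint disks, so their boundary is an unlink.

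\item Near the bottom of each box, consider in turn each pair of neighbouring bands. If their two facing sides lie on different components of the current link, insert three half-twists between these sides, which merges the two components. Since $H$ is connected, we end with a knot.

\item A \textbf{test} at $v$ is a pair $(P,Q)$ of disjoint sets of bands at $v$ with $1\leq|P|=|Q|\leq3$. Give each test its own range of heights in the box. There, braid the bands so that those of $P\cup Q$ come first, alternating between $P$ and $Q$, and then undo this braid. Between the braid and its inverse, draw a horizontal circle $\eta$. It passes behind the left side of each band of $P\cup Q$ and in front of the other strands, and then returns in front of everything. Let $K_0$ be the knot at this stage, and let $n_0$ be the number of edges of its diagram.

\item Let $J$ be the connected sum of $m=2(n_0+2MW)$ trefoils. The circles $\eta$ bound disjoint horizontal disks, each meeting $K_0$ in at most six points. For each $\eta$, tie the strands through this disk into a zero-framed cable of $J$. Equivalently, replace a tubular neighbourhood of $\eta$ by the exterior of $J$, exchanging meridians and longitudes. The result is $K(H,M)$.
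\end{enumerate}

This produces a diagram in time polynomial in $MW$ and in the size of the diagram of $H$. A long trefoil can be drawn so as to meet each horizontal plane at most three times. Therefore:
\begin{equation}\label{E:box}
\text{each horizontal level of the box of $v$ meets $K(H,M)$ in at most $2d_v+12$ points.}
\end{equation}

\subparagraph*{The lower bound.} We first compute the colourings of this knot and the function $N$.

\begin{lem}\label{L:compute}
The space $\Col(K(H,M))$ has linear coordinates $x_b$ indexed by the bands. Let $\Lambda$ be the list of the forms $\sum_{b\in P}x_b-\sum_{b\in Q}x_b$, where $(P,Q)$ ranges over the tests. Then $|N-2mF|\leq n_0$, with the notation of Lemma~\ref{L:local}.
\end{lem}

\begin{proof}
A strand passing under two strands of the same colour recovers its colour. So we can colour the unlink by giving an arbitrary colour $x_b$ to both sides of each band $b$, except on the short edges lying under a band. Counting dimensions shows that these are all its colourings. Three half-twists act as the identity on pairs of colours, so $\Col(K_0)$ has the same description. A colouring sends the circle $\eta$ of a test $(P,Q)$ to a product of reflections, which is the translation by $\pm(\sum_Px_b-\sum_Qx_b)$. The lifts of a colouring of $K_0$ form a space of dimension between $0$ and $n_0$.

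Let $\rho$ be a homomorphism from the group of $K(H,M)$ to $S_4$ which sends meridians to transpositions. The meridian of each copy of $J$ has even linking number with the knot, so the group of this copy is sent into $A_4$. The longitude of $J$ lies in the second derived subgroup, and $A_4$ is metabelian. Thus $\rho$ kills the meridian of each $\eta$, and induces a homomorphism $\rho_0$ on the group of $K_0$.

Conversely, to obtain $\rho$ from $\rho_0$ we choose, for each $\eta$, a homomorphism from the group of $J$ to $A_4$ sending the meridian to $\rho_0(\eta)$. If $\rho_0(\eta)$ lies in the Klein four-group, the image is abelian and there is one choice. If it is a $3$-cycle, there are $4^m$ choices. Indeed, in the trefoil group $\langle g,h\mid ghg=hgh\rangle$, once $g$ is sent to a $3$-cycle, $h$ can be sent to any of its four conjugates in $A_4$. All these choices have the same projection to $S_3$.

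The same argument with $S_3$ and its abelian subgroup $A_3$ identifies $\Col(K(H,M))$ linearly with $\Col(K_0)$. Under this identification, step~4 multiplies the number of lifts of $\chi$ by $4^{mF(\chi)}$.
\end{proof}

For a vertex $v$, let $V_v$ be the span of the differences $x_b-x_{b'}$ of bands at $v$. The tests were chosen so that this space cannot be broken in three.

\begin{lem}\label{L:unbreakable}
If the forms of the tests at $v$ lie in the union of three subspaces $A_1,A_2,A_3$, then one of these subspaces contains $V_v$.
\end{lem}

\begin{proof}
Otherwise, for each $i$ there is a colouring killed by $A_i$ whose restriction $f_i$ to the bands at $v$ is not constant. Since $d_v\geq55>2\cdot27$, the triple $(f_1,f_2,f_3)$ takes the same value on three bands. Subtracting a constant from $f_i$ does not change the values of the tests, so we may assume that this value is zero.

Choose bands $b_i$ with $f_i(b_i)\neq0$. A vector space over $\F_3$ is not the union of three hyperplanes. Hence some combination of the coordinates of the bands in $\{b_1,b_2,b_3\}$, with coefficients in $\{-1,0,1\}$, is non-zero on each $f_i$. Using the three bands on which the $f_i$ vanish, we can make the numbers of coefficients $1$ and $-1$ equal. We obtain a test whose form lies in no $A_i$, a contradiction.
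\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $w=\cg(D)$ and fix a carving which achieves it. We may assume that $w\leq2MW$, and then $w<2m/3-n_0$. By Lemmas~\ref{L:local}, \ref{L:compute} and~\ref{L:unbreakable}, at each inner node every $V_v$ is contained in $A(X)$ for one of the three classes $X$ of that node.

Fix a terminal $t_i$. At each inner node, point towards a class $X$ with $V_{t_i}\subseteq A(X)$. We never point at a leaf, because the forms at a single crossing span a space of dimension at most two. So two adjacent nodes point at each other. The edge between them splits the crossings into classes $X,Y$ with $V_{t_i}\subseteq A(X)\cap A(Y)$. Let $p_i$ be its midpoint.

The median of $p_1,p_2,p_3$ in the tree is an inner node or one of the $p_i$.
\begin{itemize}
\item If it is a node, the $p_i$ lie in its three different branches. Let $X_i$ be the class of the branch containing $p_i$, and set $A_i=A(X_i)$.
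\item Otherwise, say that it is $p_2$. Name the classes $X,Y$ of this edge so that $p_1$ lies on the closed side of $X$ and $p_3$ on the closed side of $Y$. Set $A_1=A(X)$, $A_3=A(Y)$ and $A_2=A_1\cap A_3$.
\end{itemize}
In both cases $V_{t_i}\subseteq A_i$, and every $V_v$ lies in some $A_i$. There is thus a three-terminal cut $c$ with $V_v\subseteq A_{c(v)}$ for all $v$. Moreover, the pairwise intersections of the $A_i$ lie in a common subspace $B$ of dimension at most $w/2$. This is Lemma~\ref{L:interface}, applied at the median in the first case and at an end of its edge in the second.

For an edge $uv$ of weight $p$, the differences of the coordinates of its bands span a subspace of $V_u\cap V_v$ of dimension $pM-1\geq p(M-1)$. These subspaces are in direct sum, and those with $c(u)\neq c(v)$ lie in $B$. Hence $(M-1)\kappa(H)\leq w/2$.
\end{proof}

\section{From three-page graphs to sphere decompositions}\label{S:book}

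We now describe spatial graphs for which Proposition~\ref{P:lower} is asymptotically tight. The \textbf{book} is the union of three half-planes $\Pi_1,\Pi_2,\Pi_3$, its \textbf{pages}, which meet at equal angles along a line, its \textbf{spine}. Together with the point at infinity, it is a double bubble. It cuts $\R^3$ into convex \textbf{wedges} $W_1,W_2,W_3$, where $\Pi_i$ separates $W_i$ from $W_{i+1}$. Indices are taken modulo three.

A \textbf{three-page graph} is a non-empty simple graph without isolated vertices which is embedded in the book as follows. Its vertices are off the spine, and each edge consists of two segments in different pages, meeting at a \textbf{corner} on the spine.

\subparagraph*{The spatial graph.} Let $G$ be a three-page graph with $e$ edges, and set $R=100e$. We place a terminal $t_i$ inside each wedge $W_i$, on its bisecting half-plane. For each edge $uv$ of $G$, named so that $u\in\Pi_i$ and $v\in\Pi_{i+1}$, we do the following.
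\begin{itemize}
\item We give weight $2$ to $uv$, and add edges $ut_i$ and $vt_{i+2}$ of weight $1$.
\item We add edges $ut_i$, $ut_{i+1}$, $vt_{i+1}$ and $vt_{i+2}$ of weight $3$.
\end{itemize}
Parallel edges are merged by adding their weights. Finally, we put $3R$ new vertices on the spine, the \textbf{tripods}, and join each of them to the three terminals by edges of weight $1$. The edges at $t_i$ are drawn as segments from $t_i$ to the boundary of $W_i$. This defines a connected weighted spatial graph $H$.

\begin{lem}\label{L:value}
We have $\kappa(H)=608e+\uncut(G)$. This value is achieved by a cut $c$ such that $c(v)\in\{i,i+1\}$ for every vertex $v$ of $G$ in $\Pi_i$, and such that the edges leaving each class weigh at most $\frac23\kappa(H)+1$.
\end{lem}

\begin{proof}
If $v\in\Pi_i$ has $c(v)=i+2$, moving it to class $i$ saves $3\deg_G(v)$ on the edges of the second item and loses at most as much on the others. So we may assume that $c(v)=i+\sigma(v)$ with $\sigma(v)\in\{0,1\}$. For an edge $uv$ as above, the second item then contributes $6$. The first one contributes $2$ if $(c(u),c(v))$ is $(i+1,i+1)$ or $(i,i+2)$, that is, if $\sigma(u)\neq\sigma(v)$. It contributes $3$ otherwise. Each tripod contributes $2$, whatever its class. Hence $\kappa(H)=8e+6R+\uncut(G)$.

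A tripod adds $2$ to the weight leaving its own class and $1$ to the weight leaving each other class. The remaining edges weigh $16e$ in total. We can therefore distribute the tripods so that the three weights differ by at most one. Their sum is $2\kappa(H)$.
\end{proof}

\begin{proposition}\label{P:upper}
The knot $K(H,M)$ has a sphere decomposition of width at most $\frac43M\kappa(H)+17M$ with a single double bubble, which meets the knot in $2M\kappa(H)$ points.
\end{proposition}

The idea is to make the book realize an optimal cut, and then to sweep each wedge from its terminal outwards. The tripods are reached last, which leaves enough room to sweep everything else crudely.

\begin{proof}[Proof of Proposition~\ref{P:upper}]
Let $c$ be given by Lemma~\ref{L:value}, and write $\kappa=\kappa(H)$. We push each vertex $v$ of $G$ slightly off its page, into $W_{c(v)}$. Consider an edge $uv$ with $u\in\Pi_i$ and $v\in\Pi_{i+1}$. If $(c(u),c(v))=(i,i+2)$, we push its corner slightly into the page $\Pi_{i+2}$. Otherwise we push it along the bisector of $W_{i+1}$. Finally, we push each tripod $y$ along the bisector of $W_{c(y)}$, by a much smaller amount. We keep all the segments straight and choose the amounts generically.

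This small perturbation is an ambient isotopy. Projecting along the spine shows that each edge of $H$ now crosses the book once if its ends are in different classes, and avoids the book otherwise.

We sweep $W_i$ by the boundaries of the nested convex bodies $C_\lambda$, $0<\lambda<1$. Here $C_\lambda$ is the intersection of $t_i+\lambda(W_i-t_i)$ with the cube of side $\lambda/(1-\lambda)$ centred at $t_i$. By the choice of the amounts, there is a time $\lambda_0$ at which the cube contains $H$ and $C_{\lambda_0}$ contains every vertex and corner interior to $W_i$, except for the tripods, none of which has been reached. An edge from a tripod to another terminal can only meet $C_\lambda$ once this tripod has been reached. We count intersections with $H$ according to the weights.
\begin{itemize}
\item For $\lambda\leq\lambda_0$, each edge from $t_i$ to a tripod is met at most once. The edges not incident to tripods weigh $16e$ and consist of at most two segments, each met at most twice. The count is at most $3R+64e$.
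\item For $\lambda\geq\lambda_0$, the count only changes when a tripod is reached, and it then increases by one. It is therefore at most its final value, which is at most $\frac23\kappa+1$.
\end{itemize}

Now replace $H$ by the knot, in a thin neighbourhood of $H$. Away from the vertices, the counts are multiplied by $2M$. Near a non-terminal vertex $v$, we place the box so that its levels follow the spheres. The bands which leave $v$ in the direction of the sweep come down beside the box and turn to enter it from below. Any braiding created by this isotopy can be put at the bottom of the box. By~\eqref{E:box}, passing $v$ costs at most $4d_v+12\leq5d_v$ further intersections. This is at most $45Me$ for a vertex of $G$, and $15M$ for a tripod. The box of $t_i$ is swept first, from its top to its bottom, with at most $2M(3R+16e)+12$ intersections.

Since $\frac23\kappa\geq4R=3R+100e$, every sphere meets the knot in at most $2M(\frac23\kappa+1)+15M$ points. The three sweeps end on the book, which meets the knot in $2M\kappa$ points.
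\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:transfer}]
Let $K=K(H,M)$ and $\kappa=608e+\uncut(G)$. Propositions~\ref{P:upper} and~\ref{P:realize} give
\[
\sw(K),\cw(K)\leq\tfrac43M\kappa+17M,\qquad \bw(K)\leq\tfrac23M\kappa+\tfrac{17}{2}M+6,\qquad \tw(K)\leq M\kappa+5.
\]
Since $\kappa\leq M$, Proposition~\ref{P:lower} shows that every diagram of $K$ has congestion at least $2M(\kappa-1)$. By~\eqref{E:cgcw}, Lemma~\ref{L:compare} and the last assertion of Proposition~\ref{P:realize},
\[
\sw(K),\cw(K)\geq\tfrac43M(\kappa-1),\qquad \bw(K)\geq\tfrac23M(\kappa-1),\qquad \tw(K)\geq M(\kappa-1)-2.\qedhere
\]
\end{proof}

\subparagraph*{Drawing graphs in the book.} We say that a graph is \textbf{$q$-monotone} if it is given with a linear order on its vertices and a partition of its edges into $q$ classes, where each class consists of the edges $v\varphi(v)$ for a strictly increasing partial map $\varphi$. We call $v$ the tail and $\varphi(v)$ the head of such an edge. The next lemma is a variant of the book embeddings of subdivisions of Dujmovi\'c and Wood~\cite{DW}.

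\begin{lem}\label{L:book}
From a $q$-monotone graph $G$ with at least one edge, one can compute in polynomial time a three-page graph $G'$ with $|E(G')|\leq(2q+3)|E(G)|$ and $\uncut(G')=\uncut(G)$.
\end{lem}

\begin{proof}
Discard the isolated vertices. Choose disjoint intervals $I_1,I'_1,I''_1,I_2,I'_2,I''_2,\dots$ in this order along the spine. Put the vertices in $\Pi_1$, and join them to one point of $I_1$ per half-edge, in the order of the vertices. We continue the half-edges by bundles of nested arcs, each of which reverses the order.

The half-edges of the classes $k,\dots,q$ arrive at $I_k$ through $\Pi_k$. Those of class larger than $k$ continue to $I_{k+1}$ through $\Pi_{k+1}$, and those of class $k$ go to $I'_k$ through $\Pi_{k+2}$. From $I'_k$, the tails go to $I''_k$ through $\Pi_k$ and the heads go to $I''_k$ through $\Pi_{k+1}$. By monotonicity, tails and heads are in the same order, so the two halves of each edge meet on $I''_k$.

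Bundles sharing an interval use different pages, and bundles in a common page are nested or disjoint. So there are no crossings. Draw each arc as two segments making angles $\pi/4$ with the spine, and put a new vertex at its apex. An edge of class $k$ becomes a path with $2k+3$ edges. Replacing edges by paths of odd length does not change $\uncut$.
\end{proof}

\begin{corollary}\label{C:exact}
The treewidth, the branchwidth, the carving-width and the spherewidth of a knot are \textbf{NP}-hard to compute.
\end{corollary}

\begin{proof}
Computing $\uncut(G)$ is the maximum cut problem, which is \textbf{NP}-hard~\cite{GJS}. Every graph is monotone with one class per edge. Apply Lemma~\ref{L:book} and Theorem~\ref{T:transfer} to the disjoint union of $27$ copies of $G$. Any of the four widths then gives $27\uncut(G)$ with an error of at most $13$, and thus determines it.
\end{proof}

\section{A constant gap}\label{S:gap}

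The goal of this section is the following proposition, which involves no topology and from which Theorem~\ref{T:main} will follow.

\begin{proposition}\label{P:gap}
There are constants $q$ and $\gamma>0$ such that, given a $q$-monotone graph $G$ and an integer $u$, it is \textbf{NP}-hard to distinguish between $\uncut(G)\leq u$ and $\uncut(G)\geq u+\gamma|E(G)|$.
\end{proposition}

We use four known results. In the first two, the verifier is computable in polynomial time, is non-adaptive, reads a bounded number of bits, and has polynomially many random strings and proof bits.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:pcp} (PCP theorem~\cite{AS,ALMSS}) Every 3-SAT formula has a verifier which always accepts some proof if the formula is satisfiable, and otherwise rejects every proof with probability at least $1/2$.
\item\label{F:pcpp} (Proofs of proximity~\cite{BGHSV,Dinur}) Every Boolean circuit has a verifier, reading an input and a proof, with the following properties. A satisfying input has a proof which is always accepted. An input at relative distance $\theta$ from the satisfying ones is rejected with probability $\Omega(\theta)$, whatever the proof.
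\item\label{F:ldt} (Low-degree test~\cite{FS}) There is a constant $c_0$ such that the following holds for a finite field $\F$ with $|\F|\geq c_0d$, and for $\delta\leq1/10$. Let $f:\F^k\to\F$. Suppose that there are univariate polynomials $g_{x,h}$ of degree at most $d$ with $\Pr_{x,h,\lambda}[f(x+\lambda h)\neq g_{x,h}(\lambda)]\leq\delta$. Then $f$ is within relative distance $2\delta$ of a polynomial of total degree at most $d$.
\item\label{F:exp} (Monotone expanders~\cite{BY}) There is a constant $c_1>0$ such that, for every $n$, one can construct in time polynomial in $n$ an $O(1)$-monotone graph on $[n]=\{1,\dots,n\}$ in which at least $c_1|S|$ edges leave each set $S$ with $|S|\leq n/2$.
\end{enumerate}

The plan is to turn a verifier into one whose queries are cyclic shifts, since shifts are piecewise increasing. Verifiers with a prescribed query structure appear for example in~\cite{DM}, and the cyclic symmetry of Reed--Muller codes was used for local testing in~\cite{BSS}.

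\subparagraph*{Systems.} A \textbf{system} is a verifier whose random string $\omega$ is uniform in a finite product set $\mathcal R$. Each coordinate is either \textbf{cyclic}, in which case it ranges over a cyclic group, or \textbf{plain}. A \textbf{table} is a Boolean function of a prescribed subset of the coordinates. A \textbf{shift query} adds to each cyclic coordinate of $\omega$ a prescribed function of the plain coordinates, and evaluates a table at the result.

A system may also have one \textbf{free table}, of some \textbf{length} $n$. In that case $\mathcal R=\mathcal R'\times C$, where $C$ is a product of plain coordinates, and the free table is a function $\pi:\mathcal R'\times[n]\to\{0,1\}$. On the string $\omega=(\omega',c)$, it is read at $(\omega',j_1(c)),\dots,(\omega',j_r(c))$, where the $j_i:C\to[n]$ are arbitrary prescribed maps.

The system accepts or rejects according to an explicitly given predicate of $\omega$ and of the bits read. Its \textbf{defect} is the least probability of rejection over all the contents of the tables. The numbers of coordinates, tables and queries will always be bounded by absolute constants. A transformation of systems is \textbf{faithful} if it preserves a zero defect, divides a positive defect by at most a constant, and runs in time polynomial in the sizes of its input and output.

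\begin{lem}\label{L:shrink}
There is a faithful transformation which multiplies $|\mathcal R|$ by $n^{O(1)}$ and replaces a free table of length $n$ by one of length $(\log n)^{O(1)}$.
\end{lem}

\begin{proof}
We may assume that $n$ is large. Set $h=\lceil\log n\rceil$, $k=\lceil\log n/\log h\rceil$ and $d=hk$. Choose a prime field $\F$ of order $O(d)$ and at least $\max(c_0,1000)\,d$. Identify $\F^k$ with the extension field $\mathbb L$ of degree $k$, which has order $n^{O(1)}$. Choose distinct points $z_1,\dots,z_n\in\{0,\dots,h-1\}^k$. Any string of $n$ bits is the list of values at these points of a polynomial $P$ of degree at most $d$. For $c\in C$ and bits $b_1,\dots,b_r$, we have $P(z_{j_i(c)})=b_i$ for all $i$ if and only if there is a vector $Q=(Q_{il})$ of polynomials of degree at most $d$ such that
\begin{equation}\label{E:quotient}
P(y)-b_i=\sum_{l=1}^k\bigl(y-z_{j_i(c)}\bigr)_l\,Q_{il}(y)\qquad(1\leq i\leq r).
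\end{equation}

For $x\in\mathbb L^\times$ and $a\in\mathbb L\smallsetminus\F$, consider the line of points $y_\lambda=x(1+\lambda a)$, $\lambda\in\F$. It avoids $0$. A \emph{record} consists of a header, which lists $x$, $a$, the points $z_{j_i(c)}$ and the bits $b_i$, and of a value of $(P,Q)$ for each $\lambda$. It is \emph{valid} if these values are polynomial of degree at most $d$ in $\lambda$ and satisfy~\eqref{E:quotient} at every $y_\lambda$. Fix an explicit linear binary code of constant relative distance and of length $(\log n)^{O(1)}$, large enough to encode a header or a value of $P$ or $Q$. We write a record as an array indexed by pairs $(\lambda,\beta)$. Its entry consists of the $\beta$-th bits of the encodings of the header, of $P(y_\lambda)$ and of $Q(y_\lambda)$. The arrays of valid records are recognized by a single circuit of size $(\log n)^{O(1)}$, to which we apply~\ref{F:pcpp}.

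The new system has a new cyclic coordinate $x\in\mathbb L^\times$ and new plain coordinates $a,\lambda,\beta,\rho$, where $\rho$ is a random string for~\ref{F:pcpp}. The old free table is replaced by tables holding the bits $b_i$ for each $\omega$, the encoded values of $P$ for each $\omega'$, and the encoded values of $Q$ for each $\omega$. The last two are indexed by $(\omega',\beta,x)$ and $(\omega,\beta,x)$, so that reading them at $y_\lambda$ is a shift query. For each $(\omega,a,x)$, these tables determine an array. The new free table holds a copy of this array and a proof for~\ref{F:pcpp}. The system checks three things:
\begin{itemize}
\item the old predicate holds, with the $b_i$ in place of the old free bits;
\item the copy agrees with the array at $(\lambda,\beta)$;
\item the verifier of~\ref{F:pcpp} accepts the copy on the string $\rho$.
\end{itemize}
The positions read in the copy and in its proof depend only on $(\lambda,\beta,\rho)$, as required. A zero defect is clearly preserved.

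Now fix arbitrary contents for the new tables. Decode $P$ and $Q$ at each point to a nearest codeword, and extend them arbitrarily at $0$. For each $\omega'$, let $p$ be a polynomial of degree at most $d$ nearest to $P$. Set $\pi(\omega',j)=1$ if $p(z_j)=1$, and $\pi(\omega',j)=0$ otherwise. We claim that there is a constant $\delta_0>0$ such that, if the probability of rejection given $\omega$ is less than $\delta_0$, then $b_i=\pi(\omega',j_i(c))$ for all $i$. The old system then accepts $\pi$ on every such $\omega$, so the new defect is at least $\delta_0$ times the old one.

To prove the claim, let $\theta$ be the probability of rejection given $(\omega,a,x)$. The array is within distance $O(\theta)$ of that of a valid record. If $\theta$ is below a constant, this record has the correct header. So in all cases, outside an $O(\theta)$ fraction of the line, $(P,Q)$ satisfies~\eqref{E:quotient} and agrees with a polynomial map of degree at most $d$ in $\lambda$. The pair $(x,xa)$ is uniform among the linearly independent pairs, which form all but a $2/|\F|$ fraction of the pairs. Take $\delta=1/100$ and $\delta_0$ small enough. Then~\eqref{E:quotient} fails on at most a $\delta$ fraction of $\F^k$, and~\ref{F:ldt} applies to $\phi\circ(P,Q)$ for every linear form $\phi$.

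Let $g_\phi$ be the resulting polynomial. A non-zero polynomial of degree at most $d+1$ vanishes on at most half of $\F^k$. Since $6\delta<1/2$, it follows that $g_\phi$ is linear in $\phi$, so that $g_\phi=\phi\circ g$ for a polynomial map $g$. At a point where $(P,Q)\neq g$, at least half of the forms $\phi$ detect the difference. Thus $(P,Q)$ is within distance $4\delta$ of $g$. In particular, the first coordinate of $g$ is $p$. Moreover, $g$ satisfies~\eqref{E:quotient} on more than half of $\F^k$, and hence everywhere. Evaluating at $z_{j_i(c)}$ proves the claim.
\end{proof}

\begin{lem}\label{L:remove}
There is a faithful transformation which multiplies $|\mathcal R|$ by $2^{O(n)}$ and removes a free table of length $n$.
\end{lem}

\begin{proof}
Set $L=16^n$ and $\tau_j=16^{n-j}$, and let $\|\cdot\|$ denote the distance to $0$ in $\R/\Z$. We encode bits $\pi_1,\dots,\pi_n$ by the frequency $\xi=\sum_j8\pi_j16^{j-1}$, so that $\|\xi\tau_j/L-\pi_j/2\|\leq1/30$. Let $h\geq32$ be a large constant power of two. We add a cyclic coordinate $y\in\Z/L$ and plain coordinates $s,s'\in\Z/L$. We replace the free table by $\log_2h$ tables which describe, for each $\omega'$, a function $f:\Z/L\to\frac1h\Z/\Z$. The intended $f(y)$ is $\xi y/L$, rounded. The new system checks that
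\[
\|f(y)-f(y+s)-f(y+s')+f(y+s+s')\|\leq4/h.
\]
It also checks that for each $i$ there is a bit $b_i$ with $\|f(y+\tau_{j_i(c)})-f(y)-b_i/2\|\leq1/8$, and that the old predicate holds with these bits. All the queries are shift queries, and a zero defect is preserved.

Conversely, given $f$, let $\xi$ be the frequency of a largest Fourier coefficient of $g=e^{2\pi\sqrt{-1}f}$. Define $\pi_j\in\{0,1\}$ so as to minimize $\|\xi\tau_j/L-\pi_j/2\|$. Suppose that the probability of rejection given $\omega$ is less than $1/h$. The first check gives $\sum_{\xi'}|\hat g(\xi')|^4\geq1-O(1/h)$, and so $|\hat g(\xi)|^2\geq1-O(1/h)$ by Parseval's identity. For each fixed $\tau$, the average over $y$ of $g(y+\tau)\overline{g(y)}$ is then within $O(1/h)$ of $e^{2\pi\sqrt{-1}\xi\tau/L}$. Hence $\|f(y+\tau)-f(y)-\xi\tau/L\|<1/8$ with probability $1-O(1/h)$. If $h$ is large enough, some accepting run thus has $b_i=\pi_{j_i(c)}$ for all $i$, and the old system accepts on $\omega$. So the defect is divided by at most $h$.
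\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:gap}]
The verifier of~\ref{F:pcp} is a system with only a free table, of polynomial length $n$. Two applications of Lemma~\ref{L:shrink} reduce this length to $(\log\log n)^{O(1)}$. Lemma~\ref{L:remove} then gives, in polynomial time, a system with only shift queries. Its defect is zero if the formula is satisfiable, and at least a positive constant otherwise. We introduce one more table, which depends on no coordinate, and add its bit modulo two to all the answers. The defect is unchanged, and the predicate becomes invariant under complementing all the bits read.

Identify each cyclic group with an interval of integers, and order $\mathcal R$ lexicographically with the plain coordinates first. Each shift is a bijection of $\mathcal R$. It is increasing on each set of strings for which the same cyclic coordinates wrap around, and there are boundedly many such sets.

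We now use the expander replacement of~\cite{PY}. For each table, we introduce one Boolean variable per element of $\mathcal R$. For each $\omega$, we impose the predicate on the variables at the shifts of $\omega$. For each table and each coordinate on which it should not depend, we impose equality along the edges of the graph of~\ref{F:exp} in that coordinate, for all values of the other coordinates. Suppose that at most $\theta|\mathcal R|$ constraints fail. By expansion, resampling one such coordinate changes the value of the variable with probability $O(\theta)$, and hence so does resampling all of them. Taking majorities gives genuine tables which differ from the variables on an $O(\theta)$ fraction of $\mathcal R$. As shifts are bijections, the defect is $O(\theta)$. Thus either all the constraints can be satisfied, or $\Omega(|\mathcal R|)$ of them always fail.

Applying an increasing partial map to one coordinate is an increasing partial map of $\mathcal R$. The constraints therefore fall into boundedly many families of the following kind. A family is indexed by a subset of $\mathcal R$, uses a single relation, and each of its arguments is a variable of a fixed table whose position is an increasing function of the index.

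Each relation is invariant under complement. So it is a conjunction of not-all-equal clauses on literals, and these can be split into clauses of size three using auxiliary variables. We represent a negation by an edge and a clause by a triangle. A triangle has one monochromatic edge if its clause holds and three otherwise. Let $G$ be the resulting graph and $u$ the number of triangles. Then $|E(G)|=O(|\mathcal R|)$, and $\uncut(G)$ is either $u$ or at least $u+\Omega(|\mathcal R|)$. Giving each auxiliary vertex the index of its constraint, the vertices lie in boundedly many copies of $\mathcal R$, which we order one after the other. The copies of one edge of the gadget of one family form the graph of an increasing partial map. Hence $G$ is $O(1)$-monotone.
\end{proof}

We can now prove the main theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(G,u)$ be an instance from Proposition~\ref{P:gap}. We may assume that $0\leq u\leq|E(G)|$ and, by taking disjoint copies, that $\gamma|E(G)|\geq52$. Let $e\leq(2q+3)|E(G)|$ be the number of edges of the three-page graph of Lemma~\ref{L:book}, and apply Theorem~\ref{T:transfer} to it with $M=1000e$. If $\uncut(G)\leq u$, each normalized width is at most $608e+u+13$, which is at most $622e$. If $\uncut(G)\geq u+\gamma|E(G)|$, each of them exceeds $608e+u+13$ by at least $\gamma|E(G)|/2$. The theorem follows with $\varepsilon=\gamma/(1244(2q+3))$.
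\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Running the ratcatcher algorithm on a nearly optimal diagram would solve the problem of Theorem~\ref{T:main}. By~\cite[Theorem~1.1]{LM}, a bubble tangle of order at least $k$ exists exactly when $\sw(K)\geq k$. Deciding this is \textbf{coNP}-hard by Theorem~\ref{T:main}.
\end{proof}

We conclude with the limits of these results. The constant $\varepsilon$ is small. Since three-terminal cuts can be approximated within a factor $4/3$~\cite{DJPSY}, our reduction cannot exclude every constant factor, as is now possible for graphs~\cite{Bonnet2}. We also prove no upper bound on the complexity of the four invariants, and our reduction says nothing about deciding whether $\tw(K)\leq k$ for a fixed $k$.

\end{document}
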